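# The Efimov effect in local quantum field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a relativistic quantum field theory in four space-time dimensions which satisfies the Haag–Kastler axioms with a mass gap and contains a scalar particle of mass $m$ with a $\mathbb Z_2$ or $U(1)$ charge. We assume that two such particles do not bind, and that they scatter with infinite scattering length and finite effective range. We prove that the mass spectrum in the sector of three particles then accumulates at $3m$ from below, and that consecutive binding energies have ratio at most $e^{2\pi/s_0}(1+o(1))$, where $s_0\approx1.00624$. Moreover, either the masses obey Efimov's law $3m-M_n\sim C e^{-2\pi n/s_0}$, or their number exceeds Efimov's count by an unbounded amount. No Lagrangian, perturbation expansion or assumption on three-particle forces is used.

## 1. Introduction

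When two identical bosons are on the verge of binding, so that their scattering length is infinite, three of them have infinitely many bound states. This is the Efimov effect ([9], see [18] for a review). The binding energies $\varepsilon_n$ tend to zero and satisfy

$$\frac{\varepsilon_n}{\varepsilon_{n+1}}\longrightarrow \lambda:=e^{2\pi/s_0}\approx515, \tag{1.1}$$

where $s_0$ is the positive root of

$$s\cosh\frac{\pi s}{2}=\frac{8}{\sqrt3}\sinh\frac{\pi s}{6}. \tag{1.2}$$

These states are much larger than the range of the forces. The effect is therefore believed to be universal: it should follow from the scattering length alone, whatever the particles are made of. On this ground it has been predicted for quantum chromodynamics at critical quark masses [4], where there is no potential and the number of constituents is not conserved.

For Schrödinger operators the effect was proved by Yafaev in 1974 [28], and later with variational methods by Ovchinnikov and Sigal [19] and Tamura [25]. Sobolev [24] showed that the number of binding energies larger than $\varepsilon$ is asymptotic to $\frac{s_0}{2\pi}|\log\varepsilon|$. There are extensions to lattice particles [15], to three clusters of an $N$-body system [26] and to a truncated Fock space [1]; for recent work see [3, 21]. For zero-range interactions, the law (1.1) goes back to Minlos and Faddeev [17]. Fermi, Ferretti and Teta [10] proved it for a lower bounded zero-range Hamiltonian, in which a three-body hard core removes the region where all the particles are close.

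Each of these proofs starts from an explicit Hamiltonian. In the relativistic setting, three-boson states have been computed from light-front models [6, 12]. The scaling (1.1) was observed numerically in [7], using integral equations that come from a diagrammatic expansion [14]. The analytic structure of two-particle scattering has been studied axiomatically (see, *e.g.*, [5]). To our knowledge, however, it has remained open whether the Efimov effect follows from the principles of relativistic quantum field theory.

In this paper we show that it does. Besides the axioms and the absence of two-particle bound states, the only input is the behaviour of the $s$-wave two-particle $S$-matrix at threshold.

The proof has two ingredients. The first is a formula which expresses two-particle scattering states near threshold through almost local operators. It converts the assumption on the $S$-matrix into a local substitute for a zero-energy resonance. In perturbation theory, a related reduction to a short-range Schrödinger problem is due to Lüscher [16]. The second ingredient is Efimov's separation of variables together with a three-body hard core, as in [10]. Here the hard core is imposed on trial states and not on the dynamics. The unknown three-particle interaction then contributes only errors which are controlled by clustering.

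We fix some notation. In the proofs we set $\hbar=c=m=1$ and $\omega(p)=\sqrt{1+|p|^2}$. We write $\langle x\rangle=\sqrt{1+|x|^2}$ and $\tilde u(p)=\int e^{-ip\cdot x}u(x)\,dx$. For $x_1,x_2,x_3\in\mathbb R^3$ we put

$$x=x_1-x_2,\quad X=\frac{x_1+x_2}{2},\quad z=x_3,\quad y=\frac{2}{\sqrt3}(z-X),\quad x_c=\frac{2X+z}{3}.$$

The momenta conjugate to $x$ and $X$ are $q=(p_1-p_2)/2$ and $P=p_1+p_2$. The hyper-radius $\rho=(|x|^2+|y|^2)^{1/2}$ is invariant under permutations, and the Laplacian of $\mathbb R^9$ satisfies

$$-\tfrac12\Delta=-\Delta_x-\tfrac14\Delta_X-\tfrac12\Delta_z=-\Delta_x-\Delta_y-\tfrac16\Delta_{x_c}. \tag{1.3}$$

We first state the assumptions and the results (section 2) and collect the consequences of clustering that we need (section 3). The central step is the analysis of the two-particle threshold (section 4). We then construct the three-particle trial states and prove the theorems (section 5). Appendix A treats a free resolvent kernel, and Appendix B contains the computations for the zero-range wave functions.

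## 2. Formulation of the main results

We begin with the heuristic picture. Three slow particles which are far apart should be described by a solution $\psi$ of the free Schrödinger equation. An infinite scattering length should amount to the condition $\psi=\xi(X,z)/|x|+o(1)$ as $x\to0$. Two-particle data say nothing about the region where $\rho$ is small. However, two Efimov wave functions whose energies differ by the factor $\lambda$ can be superposed so that they cancel to leading order in that region. The superposition should force some spectrum between the two energies, whatever happens at short distance.

The precise assumptions are as follows.

**(H1)** $\mathcal O\mapsto\mathfrak F(\mathcal O)$ is an increasing net of von Neumann algebras on a Hilbert space $\mathcal H$, indexed by the double cones of Minkowski space $\mathbb R^4$. Algebras of spacelike separated regions commute. The net is covariant under a continuous unitary representation $U$ of the proper orthochronous Poincaré group, whose energy-momentum $(H,\mathbf P)$ has spectrum in the forward cone. There is an invariant cyclic unit vector $\Omega$, and the mass operator $M=(H^2-\mathbf P^2)^{1/2}$ satisfies $M\geq\mu>0$ on $\Omega^\perp$.

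**(H2)** The group $\mathbb G=\{\pm1\}$ or $\mathbb G=U(1)$ has a continuous unitary representation $\Theta$ which commutes with $U$, fixes $\Omega$ and leaves each $\mathfrak F(\mathcal O)$ invariant. We set
$$\mathcal H_j=\{\Psi\perp\Omega:\ \Theta(g)\Psi=g^j\Psi\ \text{ for all }g\in\mathbb G\}.$$

**(H3)** The number $m$ is an isolated eigenvalue of $M$ on $\mathcal H_1$, and its eigenspace $\mathfrak h\subset\mathcal H_1$ carries the irreducible representation of spin zero. On $\mathcal H_2$ one has $M\geq2m$.

For $\mathbb G=\{\pm1\}$, the space $\mathcal H_3=\mathcal H_1$ is the odd sector. We identify $\mathfrak h$ with $L^2(\mathbb R^3)$ in such a way that $\sqrt\omega\,\tilde\phi$ transforms as a scalar function on the mass shell.

Haag–Ruelle theory provides outgoing and incoming wave operators
$$W_\pm:\mathfrak h\otimes_s\mathfrak h\to\mathcal H_2,$$
which are isometric and intertwine the Poincaré representations. See [2, 13, 22], and [8] for mass shells that are not isolated in the full spectrum. We recall the definition in (4.3).

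The $s$-wave states are those with momentum wave function
$$(\omega(p_1)\omega(p_2))^{-1/2}F(E,P),\qquad E=\omega(p_1)+\omega(p_2).$$
By covariance, $W_+^*W_-$ acts on them as multiplication by a function $S_0(k)$ of the centre-of-mass momentum $k$, which is defined by $E^2-|P|^2=4(m^2+k^2)$.

**(H4)** For almost all small $k$, and some $r_e\in\mathbb R$,
$$|S_0(k)|=1, \tag{2.1}$$
$$S_0(k)=-1+ir_ek+O(k^2). \tag{2.2}$$

Condition (2.1) is elastic unitarity. Writing $S_0=e^{2i\delta_0}$, condition (2.2) becomes $k\cot\delta_0=\frac12r_ek^2+O(k^3)$. This is the effective range expansion with infinite scattering length.

**Theorem 2.1** (Efimov effect). *Assume* (H1)–(H4). *There is $\delta>0$ such that, for all small $\varepsilon>0$, the spectrum of $3m-M$ on $\mathcal H_3$ meets the interval*
$$\big[\,\varepsilon,\ e^{2\pi/s_0}\big(1+(\varepsilon/m)^\delta\big)\,\varepsilon\,\big].$$

Let $N(\varepsilon)\le\infty$ be the number of distinct points of the spectrum of $M$ on $\mathcal H_3$ which lie in $[0,3m-\varepsilon]$.

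**Theorem 2.2** (Geometrical law). *Assume* (H1)–(H4). *Then $N(\varepsilon)-\frac{s_0}{2\pi}\log\frac m\varepsilon$ is bounded from below as $\varepsilon\to0$, and exactly one of the following holds.*

*(i) The spectrum of $M$ on $\mathcal H_3$ below $3m$ consists of eigenvalues $M_1<M_2<\cdots$, and for some $C_*>0$*
$$3m-M_n=C_*\,e^{-2\pi n/s_0}\,(1+o(1))\qquad(n\to\infty).$$

*(ii) $N(\varepsilon)-\frac{s_0}{2\pi}\log\frac m\varepsilon\to+\infty$.*

We call the theory asymptotically complete if the outgoing scattering states of its stable particles, that is, of the eigenspaces of $M$ in $\Omega^\perp$, span $\mathcal H$.

**Corollary 2.3.** *Assume* (H1)–(H3) *with $\mathbb G=\{\pm1\}$, and let $m$ be the smallest mass. If the theory is asymptotically complete and has finitely many stable particles, then* (2.2) *cannot hold.*

**Remark 2.4.** In the $S$-matrix bootstrap, the amplitude that numerically maximizes the quartic coupling has a singularity $(s-4m^2)^{-1/2}$ at threshold [20, §4.2]. Such an amplitude satisfies (H4) if it is elastic near threshold and has an expansion in powers of $k$ there. It can then belong to an asymptotically complete $\mathbb Z_2$-symmetric theory obeying (H1)–(H3) only if that theory has infinitely many stable particles.

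**Remark 2.5.** Alternative (ii) cannot be excluded by our hypotheses. For $\mathbb G=\{\pm1\}$ they are preserved when one adds odd free fields with arbitrary masses in $(2m,3m)$. We also stress that we do not construct a model satisfying (H4). The theorems are structural: they apply to every theory that does.

## 3. Estimates for almost local operators

Let $\mathcal O_r$ be the double cone over the ball $|x|<r$ at time zero. A bounded operator $A$ is *almost local* if, for every $n$,
$$|A|_n:=\|A\|+\sup_{r\geq1}r^n\operatorname{dist}\big(A,\mathfrak F(\mathcal O_r)\big)<\infty.$$
We write $A(t,x)=e^{i(tH-x\cdot\mathbf P)}Ae^{-i(tH-x\cdot\mathbf P)}$ and $A(x)=A(0,x)$. Clearly
$$|AA'|_n\le C_n|A|_n|A'|_n,\qquad |A(t,x)|_n\le C_n\langle (t,x)\rangle^n|A|_n.$$

For a test function $g(p^0,P)=\int\check g(t,x)e^{i(tp^0-x\cdot P)}dt\,dx$ we set $A[g]=\int\check g(t,x)A(t,x)\,dt\,dx$. The support of the distribution $g\mapsto A[g]$ is the *transfer* of $A$. The transfer of a product is contained in the closed sum of the transfers.

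Let $\mathfrak C_j$ be the space of almost local operators which have compact transfer in $\{p^0>0\}$ and satisfy $\Theta(g)A\Theta(g)^*=g^jA$ for $g\in\mathbb G$. Then $\mathfrak C_1\mathfrak C_1\subset\mathfrak C_2$, and every $A\in\mathfrak C_j$ satisfies $A^*\Omega=0$ and $A\Omega\in\mathcal H_j$.

For $A\in\mathfrak C_j$ we can define $A[g]\in\mathfrak C_j$ for every smooth function $g$, by inserting a cutoff. We have
$$A[g]\Omega=g(H,\mathbf P)A\Omega,\qquad [H,A]=A[p^0],\qquad |A[g]|_n\le C_n|A|_n\|g\|_{C^{n+5}}, \tag{3.1}$$
where the last norm is taken on a fixed compact neighbourhood of the transfer.

Denote vacuum expectations by $\langle\,\cdot\,\rangle_\Omega$. The cluster theorem [11] states that if $[A(t,0),A']=0$ for $|t|<\tau$, then
$$|\langle AA'\rangle_\Omega-\langle A\rangle_\Omega\langle A'\rangle_\Omega|\le e^{-\mu\tau}\|A\|\|A'\|.$$
For almost local operators this gives the usual bound on truncated functions: with $d=\max|x_i-x_j|$,
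$$|\langle A_1(x_1)\cdots A_l(x_l)\rangle_\Omega^T|\le C_{l,n}\,\langle d\rangle^{-n}\sum_i|A_i|_n\prod_{j\ne i}\|A_j\|. \tag{3.2}$$
Indeed, the points split into two groups at distance at least $d/l$. For large $d$, replacing each $A_i$ by an approximant in $\mathfrak F(\mathcal O_{d/4l})$ costs at most the right-hand side of (3.2). After the replacement, all moments factorize between the two groups up to exponentially small errors. Exact factorization would make the truncated function vanish.

If the spectral measure of $\mathbf P$ in a vector $\Phi$ is absolutely continuous, we denote its density by $\sigma_\Phi$. The function $\sigma_\Phi^{1/2}$ obeys the triangle inequality in $\Phi$ almost everywhere. By (3.2), $\sigma_{A\Omega}$ is bounded for $A\in\mathfrak C_j$.

**Lemma 3.1.** *(i) If $l\le3$ and $A_1,\dots,A_l\in\mathfrak C_1\cup\mathfrak C_2$, then*
$$\Big\|\int\psi(x_1,\dots,x_l)A_1(x_1)\cdots A_l(x_l)\Omega\Big\|\le C\,\|\psi\|_{L^2}\prod_i|A_i|_{16}.$$
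*(ii) Let $A\in\mathfrak C_2$ and $A'\in\mathfrak C_1$, and let $\xi\in C_c^\infty(\mathbb R^6)$ vanish for $|X-z|<d$. Then*
$$\Big\|\int\xi(X,z)A(X)A'(z)\Omega\Big\|^2\le\int|\tilde\xi(P,p)|^2\sigma_{A\Omega}(P)\,\sigma_{A'\Omega}(p)\,dP\,dp+C_{n,A'}\,d^{-n}\|A\|\,|A|_n\|\xi\|_{L^1}^2 .$$

*Proof.* Expand the kernel of the squared norm in truncated functions. Since $A_i^*\Omega=0$, a partition contributes only if each of its blocks contains both a starred and an unstarred operator. By (3.2) and Schur's test, each such block is the kernel of a bounded operator between $L^2$ spaces; there are at most $15$ relative coordinates to integrate. This proves (i).

In (ii) there are three such partitions. The direct pairing gives the first term. The exchanged pairing vanishes, because $\mathcal H_1\perp\mathcal H_2$. The connected term is estimated by (3.2). ∎

We next choose an operator $B\in\mathfrak C_1$ which creates the particle. By cyclicity and averaging over $\mathbb G$, there is a local operator $A$ of charge one such that $A\Omega$ has a nonzero component in $\mathfrak h$. After smearing $A$ over the Poincaré group, this component has a smooth momentum wave function. After a boost, that function does not vanish near $p=0$.

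Since the mass shell is isolated in $\mathcal H_1$, we can now choose $g$, supported near $(1,0)$, so that $B=A[g]$ satisfies
$$B\Omega\in\mathfrak h,\qquad \widetilde{B\Omega}=\chi .$$
Here $\chi\in C_c^\infty(\mathbb R^3)$, $0\le\chi\le1$, and $\chi=1$ near $0$. For $l=2,3$ define
$$I_l\psi=\int\psi(x_1,\dots,x_l)\,B(x_1)\cdots B(x_l)\Omega .$$
This map is bounded on $L^2$, intertwines translations, and takes values in a subspace of bounded energy. It depends only on the restriction of $\tilde\psi$ to a fixed ball $|p|\le K$. We use this to define $I_l\psi$ whenever $\tilde\psi\in L^2_{\rm loc}$.

**Lemma 3.2.** *For symmetric $\psi\in H^{1/4}(\mathbb R^9)$,*
$$\big|\,\|I_3\psi\|-\sqrt6\,\|\psi\|\,\big|\le C\,\||\nabla|^{1/4}\psi\|.$$

*Proof.* Expand $\|I_3\psi\|^2$ as above. Each of the six pairings gives $\langle\psi,(\chi^2)^{\otimes3}\psi\rangle$. This differs from $\|\psi\|^2$ by at most $C\|\psi\|\,\||\nabla|^{1/4}\psi\|$.

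Every other partition has a block containing two starred or two unstarred operators. By (3.2) and symmetry, it contributes at most $C\|\psi\|\,\|\langle x_1-x_2\rangle^{-1}\psi\|$. The last norm is at most $\||x|^{-1/4}\psi\|\le C\||\nabla|^{1/4}\psi\|$, by the fractional Hardy inequality. Dividing by $\|I_3\psi\|+\sqrt6\|\psi\|$ gives the claim. ∎

## 4. The two-particle threshold

Set $J=B[p^0-\omega(P)]\in\mathfrak C_1$. Then $J\Omega=0$, and for test functions $\phi$
$$\Big[H,\int\phi(x)B(x)\,dx\Big]=\int(\omega(-i\nabla)\phi)(x)B(x)\,dx+\int\phi(x)J(x)\,dx. \tag{4.1}$$
The role of a pair potential is played by
$$V_x=[J(x/2),B(-x/2)]\in\mathfrak C_2 .$$

These operators have transfer in a common compact set, and $|V_x|_n\le C_{n,l}\langle x\rangle^{-l}$ for all $n,l$. To see this, note that $\|V_x\|$ decays rapidly by locality, which controls the radii $r\le2|x|+2$ in the seminorm. For larger $r$, approximate $J$ and $B$ in $\mathfrak F(\mathcal O_{r/2})$.

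Let $H_0=\sum_i\omega(p_i)$. From (4.1) and $J\Omega=0$ we get
$$HI_2\psi=I_2H_0\psi+\int\psi(X,x)\,V_x(X)\Omega\,dX\,dx. \tag{4.2}$$
The Haag–Ruelle wave operators satisfy, for symmetric $\psi\in L^2$,
$$\lim_{t\to\pm\infty}e^{itH}I_2e^{-itH_0}\psi=\sqrt2\,W_\pm(\chi\otimes\chi)\psi. \tag{4.3}$$
On symmetrized products of wave packets this is their definition, and it extends by the boundedness of $I_2$.

Fix an even Schwartz function $\beta$ with $\tilde\beta(q)=8\pi/(1+\omega(q))$ for $|q|\le K$. On this ball, $\tilde\beta$ is the Fourier transform of $(2\omega-2)|x|^{-1}$. Define
$$Y=\int\Big(\beta(x)\,B(x/2)B(-x/2)+\frac{1}{|x|}V_x\Big)dx\in\mathfrak C_2 .$$
By (4.2), $Y\Omega$ is the result of applying $H-2$ to a pair at rest with relative wave function $1/|x|$. The next proposition says that, under (H4), an almost local correction nearly cancels it.

**Proposition 4.1.** *For every $L\geq1$ there is $D_L\in\mathfrak C_2$ such that, with $Z_L=Y+[H,D_L]-2D_L$,*
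$$|D_L|_n+|Z_L|_n\le C_nL^{n+6},\qquad\sigma_{D_L\Omega}\le C,\qquad\sigma_{Z_L\Omega}(P)\le C\big(|P|^4+L^{-7/2}\big).$$
*The constants do not depend on $L$.*

The proof uses one particular scattering state. Put $E(P,q)=\omega(P/2+q)+\omega(P/2-q)$ and
$$\tilde\gamma(P,q)=\frac{\theta(E(P,q))}{\sqrt{\omega(p_1)\omega(p_2)}},\qquad\theta\in C_c^\infty(\mathbb R),\quad\theta(2)=4\pi .$$
We take the support of $\theta$ so close to $2$ that on $\operatorname{supp}\tilde\gamma$ we have $\chi(p_1)\chi(p_2)=1$ and $k\le1$, and (H4) applies. Then $\gamma$ is an $s$-wave state. Both $E$ and $\tilde\gamma$ are even in $P$.

For $p=(p^0,P)$ and real $\eta\ne0$ set
$$h(p)=\frac{(p^0)^2-|P|^2}{4}-1,\qquad\Gamma_\eta(x;p)=\frac1{(2\pi)^3}\int\frac{\tilde\gamma(P,q)\,e^{iq\cdot x}}{E(P,q)-p^0-i\eta}\,dq .$$
We also write $h$ for the operator $h(H,\mathbf P)$, which is nonnegative on $\mathcal H_2$ by (H3). The following lemma is proved in Appendix A.

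**Lemma 4.2.** *The function $\Gamma_\eta$ is polynomially bounded in $x$, uniformly in $\eta$ and $p$. For $p^0>0$ and $h(p)\geq0$,*
$$\lim_{\eta\to0^\pm}\Gamma_\eta(x;p)=g_0(x;p)\pm i\sqrt{h(p)}\;g_1(x;p).$$
*Here $g_0,g_1$ are smooth in $p\in\mathbb R^4$. Their $p$-derivatives are continuous and polynomially bounded in $x$, locally uniformly in $p$. Moreover $\nabla_Pg_0(x;2,0)=0$, and $G(x):=g_0(x;2,0)$ has Fourier transform $\tilde\gamma(0,q)/(2\omega(q)-2)$.*

*Proof of Proposition 4.1.* Let $\mathcal L=\mathfrak C_2\Omega$. This space is invariant under smooth functions of $(H,\mathbf P)$. For a smooth function $u(P,q)$ we write $I_2\{u\}$ for $I_2\psi$ with $\tilde\psi=u$. Since $u$ may be cut off at large momenta, $I_2\{u\}\in\mathcal L$.

*1) Scattering states in terms of almost local operators.* Let $\Phi_\pm=\sqrt2\,W_\pm\gamma$. By (4.2),
$$\frac{d}{dt}e^{itH}I_2e^{-itH_0}\gamma=\frac{i}{(2\pi)^3}\int dx\int dq\;e^{iq\cdot x}\,\tilde\gamma(\mathbf P,q)\,e^{it(H-E(\mathbf P,q))}\,V_x\Omega .$$
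Writing the limits (4.3) as Abel limits, we obtain
$$\Phi_\pm=I_2\gamma+\lim_{\eta\to0^\pm}\int\Gamma_\eta(x;H,\mathbf P)\,V_x\Omega\,dx .$$
Since $V_x\Omega\in\mathcal H_2$, Lemma 4.2 and dominated convergence give
$$\Phi_\pm=\Phi_0\pm i\sqrt h\,\Phi_1, \tag{4.4}$$
where
$$\Phi_0=I_2\gamma+\int g_0(x;H,\mathbf P)V_x\Omega\,dx,\qquad\Phi_1=\int g_1(x;H,\mathbf P)V_x\Omega\,dx .$$
By (3.1) and the decay of $V_x$, both $\Phi_0$ and $\Phi_1$ belong to $\mathcal L$.

*2) Comparison of $\Phi_0$ with $Y\Omega$.* Write $\Phi\equiv\Phi'$ if
$$\Phi-\Phi'=(H-2)\Lambda+\sum_{i,j}\mathbf P_i\mathbf P_j\Lambda_{ij}\qquad\text{with }\Lambda,\Lambda_{ij}\in\mathcal L .$$
Taylor's formula gives $I_2\{u\}\equiv I_2\{u(0,q)\}$ whenever $u$ is smooth and even in $P$. Since $\nabla_Pg_0(x;2,0)=0$, it also allows us to replace $g_0$ by $G$. Thus
$$\Phi_0\equiv I_2\{\tilde\gamma(0,q)\}+\int G(x)V_x\Omega\,dx. \tag{4.5}$$

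The function $\varphi=|x|^{-1}-G$ has Fourier transform
$$\tilde\varphi(q)=\frac1{|q|^2}\Big(4\pi-\frac{1+\omega(q)}2\,\tilde\gamma(0,q)\Big).$$
The bracket is a smooth function of $|q|^2$ that vanishes at $q=0$. Hence $\tilde\varphi$ is smooth and square integrable, and $I_2\{\tilde\varphi\}\in\mathcal L$. Applying (4.2) to this vector gives
$$0\equiv(H-2)I_2\{\tilde\varphi\}=I_2\{(E-2)\tilde\varphi\}+\int\varphi(x)V_x\Omega\,dx\equiv I_2\{\tilde\beta-\tilde\gamma(0,q)\}+\int\varphi(x)V_x\Omega\,dx .$$
Adding this to (4.5), we find $Y\Omega\equiv\Phi_0$.

Next, $4h=(H-2)(H+2)-\mathbf P^2$, so $h\Phi_1\equiv0$. Put $\nu=\Phi_0+\frac12r_eh\Phi_1\in\mathcal L$. We have shown that, for some $\Lambda,\Lambda_{ij}\in\mathcal L$,
$$Y\Omega=\nu+(H-2)\Lambda+\sum_{i,j}\mathbf P_i\mathbf P_j\Lambda_{ij}. \tag{4.6}$$

*3) Use of the scattering length.* By (2.1), $\|W_+^*W_-\gamma\|=\|\gamma\|$. Hence $W_-\gamma$ lies in the range of $W_+$, and $\Phi_-=S_0(\sqrt h)\Phi_+$. Solving (4.4) for $\Phi_0$ and $h\Phi_1$ yields
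$$\nu=e(\sqrt h)\,\Phi_+,\qquad e(k)=\frac{1+S_0(k)}2+\frac{r_ek}{4i}\big(1-S_0(k)\big).$$
By (2.2), $e(k)=O(k^2)$.

The operator $W_+$ is an isometry which intertwines energy and momentum. For every bounded Borel function $u$, the change of variables (A.1) therefore gives
$$\sigma_{u(h)\nu}(P)=\frac{2}{(2\pi)^6}\int|u(k^2)\,e(k)\,\tilde\gamma(P,q)|^2dq\le C\int_0^1|u(k^2)|^2k^6\,dk. \tag{4.7}$$

*4) Construction of $D_L$.* Fix $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta=1$ near $0$, and put
$$\nu_L=\frac{1-\zeta(Lh)}{h}\,\nu .$$
By (4.7), $\sigma_{\nu_L}\le C$ and $\sigma_{\zeta(Lh)\nu}\le CL^{-7/2}$. Write $\nu=A\Omega$ and $\Lambda=A'\Omega$ with $A,A'\in\mathfrak C_2$, and define
$$D_L=-A'-A\Big[\frac{p^0+2}{4}\cdot\frac{1-\zeta(Lh(p))}{h(p)}\Big].$$
The bounds on $|D_L|_n$ and $|Z_L|_n$ follow from (3.1). We have $D_L\Omega=-\Lambda-\frac14(H+2)\nu_L$, and $\nu$ has bounded energy. Hence $\sigma_{D_L\Omega}\le C$. Finally, by (4.6),
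$$Z_L\Omega=\zeta(Lh)\nu-\tfrac14\mathbf P^2\nu_L+\sum_{i,j}\mathbf P_i\mathbf P_j\Lambda_{ij},$$
which gives the last estimate. ∎

## 5. Efimov effect at the three-particle threshold

For $f\in C_c^\infty(0,\infty)$ and $w\in C_c^\infty(\mathbb R^3)$ define the Faddeev component
$$\phi[f,w]=w(x_c)\,f(\rho)\,\frac{\sinh\big(s_0\arctan(|y|/|x|)\big)}{|x|\,|y|}. \tag{5.1}$$
Let $\psi[f,w]$ be the sum of its three images under cyclic permutations of the particles. This is a symmetric function. Its angular part is Efimov's [9], in the form used in [10]. We write $\|f\|$ for the norm of $L^2(\rho\,d\rho)$ and set
$$\mathcal Ef=-f''-\frac{f'}{\rho}-\frac{s_0^2}{\rho^2}f .$$

To obtain a rate we keep track of the dependence on $f$ and $w$. For $T\geq2$, we call $(f,w)$ *$T$-admissible* if
$$\operatorname{supp}f\subset[1/T,T],\qquad\operatorname{supp}w\subset\{|x_c|\le T\},$$
and all derivatives of $f$ and $w$ of order at most four are bounded by $T$. The lower bound on $\operatorname{supp}f$ is the hard core. The symbol $O_*(R^{-a})$ denotes a quantity of norm at most $CT^cR^{-a}$, where $C$ and $c$ do not depend on $R\geq1$, $T$, $f$ or $w$.

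We abbreviate $\phi=\phi[f,w]$ and $\psi=\psi[f,w]$, and we put
$$\phi^\sharp=\phi[\mathcal Ef,w]-\tfrac16\phi[f,\Delta w],\qquad\psi^\sharp=\psi[\mathcal Ef,w]-\tfrac16\psi[f,\Delta w],$$
$$\xi(X,z)=\sinh(\pi s_0/2)\,w(x_c)\,\frac{f(|y|)}{|y|}.$$
Note that $\xi$ vanishes for $|X-z|<1/(2T)$. The next two lemmas are proved in Appendix B.

**Lemma 5.1.** *There is $c_0>0$ such that $\|\psi[f,w]\|=c_0\|f\|\|w\|$ for all $f,w$. If $(f,w)$ is $T$-admissible, then $\phi$ and both terms of $\phi^\sharp$ are $O_*(1)$ in $H^{1/4}(\mathbb R^9)$, and $\xi$ is $O_*(1)$ in $H^2\cap L^1$. Moreover*
$$-\tfrac12\Delta\phi=\phi^\sharp+4\pi\,\delta(x)\,\xi, \tag{5.2}$$
$$\big\|\psi(x,\cdot)-\xi/|x|\big\|_{L^2(dX\,dz)}\le CT^c|x|\qquad(x\neq0). \tag{5.3}$$

**Lemma 5.2.** *For every small $\eta>0$ there is a $C\eta^{-2}$-admissible pair $(f,w)$ with $\|f\|=\|w\|=1$, $\|\Delta w\|\le C\eta$ and*
$$\Big\|\Big(\mathcal E+\frac{\lambda+1}2\Big)f\Big\|\le\frac{\lambda-1}2+C\eta .$$

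For a function $u$ on $\mathbb R^9$ put $u_R=R^{-9/2}u(\cdot/R)$, and put $\xi_R=R^{-7/2}\xi(\cdot/R)$. With
$$Q(A,A')=\int\xi_R(X,z)\,A(X)A'(z)\Omega\,dX\,dz,$$
our trial state is
$$\Psi=\Psi[f,w]=I_3\psi_R+3\,Q(D_L,B),\qquad L=R^{13/14}.$$
It belongs to $\mathcal H_3$ and has bounded energy.

**Proposition 5.3.** *For $T$-admissible $(f,w)$,*
$$\Psi=I_3\psi_R+O_*(R^{-1/2}),\qquad(H-3)\Psi=R^{-2}I_3\psi^\sharp_R+O_*(R^{-17/8}).$$

*Proof.* By (4.1), $J\Omega=0$ and the symmetry of $\psi$,
$$(H-3)I_3\psi_R=I_3(H_0-3)\psi_R+\int\psi_R\,\big\{V_x(X)B(z)+2B(z)V_x(X)\big\}\Omega\;dx\,dX\,dz. \tag{5.4}$$

*1) The kinetic term.* Let $e_0=\frac12\sum|p_i|^2$ and $b(q)=2/(1+\omega(q))$. Consider the smooth function
$$e_1=H_0-3-b(q)\,e_0 .$$
It vanishes at $(P,p_3)=0$ and is even in $(P,p_3)$. Its Taylor series at the origin begins at order four. Taylor's formula in $(P,p_3)$ therefore gives
$$|e_1|\le C(|P|^2+|p_3|^2)\,e_0\qquad\text{for }|p|\le K .$$

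By (5.2) and scaling, $e_0\tilde\phi_R=R^{-2}\widetilde{\phi^\sharp_R}+4\pi\tilde\xi_R$. Also $4\pi b=\tilde\beta$ on $|p|\le K$. Hence, on this ball,
$$\big|(H_0-3)\tilde\phi_R-R^{-2}\widetilde{\phi^\sharp_R}-\tilde\beta\,\tilde\xi_R\big|\le CR^{-2}|p|^{1/4}\,\big|\widetilde{\phi^\sharp_R}\big|+C(|P|^2+|p_3|^2)\,|\tilde\xi_R| .$$
By Lemma 5.1, the two terms on the right are $O_*(R^{-9/4})$ and $O_*(R^{-5/2})$ in $L^2(|p|\le K)$. Summing over cyclic permutations,
$$I_3(H_0-3)\psi_R=R^{-2}I_3\psi^\sharp_R+I_3\sum_{\rm cyc}\beta(x)\xi_R(X,z)+O_*(R^{-9/4}).$$

*2) The interaction term.* After scaling, (5.3) becomes
$$\big\|\psi_R(x,\cdot)-\xi_R/|x|\big\|_{L^2}\le CT^cR^{-5/2}|x| .$$
Apply Lemma 3.1(i) for each $x$ and use the decay of $|V_x|_{16}$. This shows that we may replace $\psi_R$ by $\xi_R/|x|$ in the integral in (5.4), with an error $O_*(R^{-5/2})$.

*3) Reordering.* In the terms which now contain $\xi_R$, we move $B(z)$ to the right. On $\operatorname{supp}\xi_R$ we have $|X-z|\geq R/(2T)$. There, by locality,
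$$\|[B(z),B(X\pm x/2)]\|\le C_n\langle x\rangle^n(T/R)^n,\qquad\|[B(z),V_x(X)]\|\le C_n|V_x|_n(T/R)^n .$$
Since $\|\xi_R\|_{L^1}=O_*(R^{5/2})$, the choice $n=6$ gives a total error $O_*(R^{-3})$. Using that $\beta$ is even, we arrive at
$$(H-3)I_3\psi_R=R^{-2}I_3\psi^\sharp_R+3\,Q(Y,B)+O_*(R^{-9/4}). \tag{5.5}$$

*4) The correction.* Let $B'=[H,B]-B$. The vector $B'\Omega$ has wave function $(\omega-1)\chi$, so $\sigma_{B'\Omega}(p)\le C|p|^4$. We have
$$Q(Y,B)+(H-3)\,Q(D_L,B)=Q(Z_L,B)+Q(D_L,B'). \tag{5.6}$$

We estimate $Q(D_L,B)$ and the two terms on the right by Lemma 3.1(ii) and Proposition 4.1. In each case the connected term is at most
$$C_nT^{c+n}R^{5-n}L^{n+12}\le C_nT^{c+n}R^{17-n/14}.$$
This is $O_*(R^{-5})$ for a fixed large $n$. Also $\|\xi_R\|^2=O_*(R^{-1})$ and $\|\nabla^2\xi_R\|^2=O_*(R^{-5})$. Therefore
$$\|Q(D_L,B)\|^2=O_*(R^{-1}),\qquad\|Q(D_L,B')\|^2=O_*(R^{-5}),$$
$$\|Q(Z_L,B)\|^2=O_*\big(R^{-5}+R^{-1}L^{-7/2}\big)=O_*(R^{-17/4}).$$
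Together with (5.5) and (5.6), this proves both claims. ∎

*Proof of Theorem 2.1.* Take $(f,w)$ from Lemma 5.2 with $\eta=R^{-\tau}$. Since $T=C\eta^{-2}$, we can fix $\tau>0$ so small that the errors $O_*(R^{-1/8})$ are $O(\eta)$. Proposition 5.3 and Lemmas 3.2, 5.1 and 5.2 then give
$$\|\Psi\|=\sqrt6\,c_0+O(\eta),\qquad\Big\|\Big(R^2(H-3)+\frac{\lambda+1}2\Big)\Psi\Big\|\le\sqrt6\,c_0\,\frac{\lambda-1}2+C\eta .$$

It remains to pass from $H$ to $M$. Spatial translations of $\Psi$ act only on $w$, so
$$R^2\mathbf P^2\Psi[f,w]=\Psi[f,-\Delta w].$$
By Lemmas 3.2 and 5.1 and the estimate on $Q(D_L,B)$, the right-hand side has norm $\sqrt6\,c_0\|\Delta w\|+O_*(R^{-1/4})=O(\eta)$. On $\Omega^\perp$ we have
$$0\le H-M=\frac{\mathbf P^2}{H+M}\le\frac{\mathbf P^2}{2\mu},$$
and these operators commute. Thus $R^2\|(H-M)\Psi\|=O(\eta)$, and
$$\Big\|\Big(R^2(3-M)-\frac{\lambda+1}2\Big)\Psi\Big\|\le\Big(\frac{\lambda-1}2+CR^{-\tau}\Big)\|\Psi\| .$$

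By the spectral theorem, for all large $R$ the spectrum of $3-M$ on $\mathcal H_3$ meets
$$\big[R^{-2}(1-CR^{-\tau}),\ R^{-2}(\lambda+CR^{-\tau})\big].$$
Choose $R$ so that the left endpoint is $\varepsilon$. The theorem follows for any positive $\delta<\tau/2$. ∎

*Proof of Theorem 2.2.* If $N(\varepsilon)=\infty$ for some $\varepsilon$, then (ii) holds. Otherwise, by Theorem 2.1, the spectrum below $3$ consists of isolated points $M_n=3-\varepsilon_n$ with $\varepsilon_n\downarrow0$, and these are eigenvalues. Letting $\varepsilon$ decrease to $\varepsilon_{n+1}$ in Theorem 2.1, we get for large $n$
$$\varepsilon_n\le\lambda(1+\varepsilon_{n+1}^\delta)\,\varepsilon_{n+1}.$$

The function $u(\varepsilon)=\log\varepsilon-\varepsilon^\delta/(\lambda^\delta-1)$ is increasing near $0$ and satisfies
$$u\big(\lambda(1+\varepsilon^\delta)\varepsilon\big)\le u(\varepsilon)+\log\lambda .$$
Hence $u(\varepsilon_n)+n\log\lambda$ is eventually nondecreasing. It follows that $\log(\lambda^n\varepsilon_n)$ has a limit $\ell\in(-\infty,+\infty]$.

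For $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$ we have $N(\varepsilon)=n$, so
$$\log(\lambda^{n+1}\varepsilon_{n+1})-\log\lambda\le N(\varepsilon)\log\lambda+\log\varepsilon\le\log(\lambda^n\varepsilon_n).$$
This gives the lower bound. It also shows that (i) holds exactly when $\ell<\infty$, and (ii) exactly when $\ell=\infty$. ∎

*Proof of Corollary 2.3.* Odd particles have mass at least $m$, and even particles have mass at least $2m$. Since $m$ is isolated, there is $\eta>0$ such that every multi-particle channel other than $\mathfrak h\otimes_s\mathfrak h$ has mass at least $2m+\eta$. By completeness, the continuous spectral subspace of $M$ below $2m+\eta$ lies in the range of $W_+$. This proves (2.1).

An odd state of two or more particles has mass at least $3m$. By completeness, the spectrum on $\mathcal H_3$ below $3m$ is therefore finite. If (2.2) held, this would contradict Theorem 2.1. ∎

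## Appendix A. On the two-particle resolvent kernel

We prove Lemma 4.2. The boost from the centre-of-mass frame gives the substitution
$$q=\mathbf k+\frac{(P\cdot\mathbf k)\,P}{2\omega(\mathbf k)\,\big(E+2\omega(\mathbf k)\big)},\qquad E=\sqrt{|P|^2+4+4k^2},\qquad k=|\mathbf k|. \tag{A.1}$$
The map $\mathbf k\mapsto q$ is a diffeomorphism of $\mathbb R^3$ which depends smoothly on $P$. After integration over the direction of $\mathbf k$,
$$\Gamma_\eta(x;p)=\int_0^\infty\frac{a(x,P,k)\,k^2\,dk}{E-p^0-i\eta}.$$
Here $a$ is smooth, even in $k$ and compactly supported in $(P,k)$. Each of its derivatives is polynomially bounded in $x$.

In the variable $E$, this is the Cauchy integral of the density $akE/4$, extended by zero below threshold. The density is compactly supported and Hölder continuous with exponent $1/2$. The Plemelj–Privalov theorem gives the uniform bound and the existence of boundary values.

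Let $h(p)=\kappa^2$ with $\kappa\geq0$. Then $E-p^0=4(k^2-\kappa^2)/(E+p^0)$. With $a_1(x,p,k)=a(x,P,k)(E+p^0)/4$, the boundary values are
$$\int_0^\infty\frac{a_1\,k^2\,dk}{k^2-\kappa^2\mp i0}=\frac12\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{k\,a_1(x,p,k)}{k-\kappa}\,dk\ \pm\ i\kappa\,\frac\pi2\,a_1(x,p,\kappa).$$

Regard $p$ and $\kappa$ as independent variables. The principal value and $\frac\pi2a_1(x,p,\kappa)$ are smooth and even in $\kappa$. A smooth even function of $\kappa$ is a smooth function of $\kappa^2\geq0$, and each derivative of the latter is bounded by finitely many derivatives of the former [27]. Smooth functions on a half-space can be extended by a continuous linear operator [23]. Extending in the variable $\kappa^2$ and then substituting $\kappa^2=h(p)$, we obtain $g_0$ and $g_1$ with the stated bounds.

On the threshold $h=0$ the integral converges absolutely:
$$g_0\big(x;\sqrt{4+|P|^2},P\big)=\frac1{(2\pi)^3}\int\frac{\tilde\gamma(P,q)\,e^{iq\cdot x}}{E(P,q)-\sqrt{4+|P|^2}}\,dq .$$
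The right-hand side is even in $P$, so $\nabla_Pg_0(x;2,0)=0$. Setting $P=0$ gives the formula for $\tilde G$. ∎

## Appendix B. Derivation of the zero-range wave functions

The separation of variables below is Efimov's [9]; see also [10, Appendix B].

*Proof of Lemma 5.1.* The function $\psi$ equals $w(x_c)f(\rho)\rho^{-2}$ times a fixed nonzero element of $L^2(S^5)$. This gives the formula for its norm.

The function $\phi$ is smooth for $x\ne0$, also at $y=0$, because the numerator in (5.1) is odd in $|y|$. Near $x=0$ put $\alpha=\arctan(|x|/|y|)$. The numerator is then
$$\sinh\frac{\pi s_0}2\cosh(s_0\alpha)-\cosh\frac{\pi s_0}2\sinh(s_0\alpha),$$
and both $\cosh(s_0\alpha)$ and $\sinh(s_0\alpha)/|x|$ are smooth there. A partition of unity in $\alpha$ gives
$$\phi=\frac u{|x|}+v,\qquad u|_{x=0}=\xi,\qquad v|_{x=0}=-s_0\cosh\frac{\pi s_0}2\;\frac{w\,f(|y|)}{|y|^2}.$$
The functions $u$ and $v$ are smooth, even in $x$, supported in a ball of radius $CT$, and $O_*(1)$ in $C^2$. The two terms of $\phi^\sharp$ have the same form. Since $|x|^{-1}\in H^{1/4}_{\rm loc}$, the Sobolev bounds follow. The bounds on $\xi$ are immediate.

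Set $r_1=|x|$ and $r_2=|y|$. On functions of $r_1,r_2$,
$$-\Delta_x-\Delta_y=(r_1r_2)^{-1}\big(-\partial_{r_1}^2-\partial_{r_2}^2\big)\,r_1r_2 .$$
In polar coordinates $(\rho,\alpha)$ this gives $(-\Delta_x-\Delta_y)\phi=\phi[\mathcal Ef,w]$ for $x\ne0$. The term $u/|x|$ adds $4\pi\delta(x)\xi$ in the sense of distributions. With (1.3), this proves (5.2).

For $|x|\le1/(4T)$ the other two Faddeev components are smooth and $O_*(1)$ in $C^2$. At $x=0$ their Jacobi vectors have lengths $\frac{\sqrt3}2|y|$ and $\frac12|y|$. Each of them therefore equals
$$\frac4{\sqrt3}\sinh\frac{\pi s_0}6\;\frac{w\,f(|y|)}{|y|^2}.$$
By (1.2), their sum cancels $v$ at $x=0$. Since $u-\xi$ vanishes to second order in $x$, (5.3) follows for $|x|\le1/(4T)$. For larger $|x|$, both $\psi(x,\cdot)$ and $\xi/|x|$ are $O_*(1)$ in $L^2(dX\,dz)$, because $|z-x_i|^{-1}$ is locally square integrable in $z$. This proves (5.3) for all $x\neq0$. ∎

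*Proof of Lemma 5.2.* Let $f_1(\rho)=K_{is_0}(\rho)$ and $f_2(\rho)=K_{is_0}(\sqrt\lambda\,\rho)$, where $K_{is_0}$ is the modified Bessel function. These functions are real and decay exponentially together with their derivatives. They satisfy
$$\mathcal Ef_1=-f_1,\qquad\mathcal Ef_2=-\lambda f_2 .$$

The function $K_{is_0}(\rho)$ is a combination of $\rho^{is_0}$ and $\rho^{-is_0}$ whose coefficients are entire functions of $\rho^2$. Since $(\sqrt\lambda)^{\pm is_0}=-1$, the leading terms cancel in $f_0=f_1+f_2$. Thus $f_0^{(j)}=O(\rho^{2-j})$ as $\rho\to0$.

In particular, the Wronskian
$$\rho\,(f_1'f_2-f_1f_2')=\rho\,(f_1'f_0-f_1f_0')$$
vanishes at $0$, as well as at infinity. Hence $f_1\perp f_2$ in $L^2(\rho\,d\rho)$, and
$$\Big\|\Big(\mathcal E+\frac{\lambda+1}2\Big)f_0\Big\|=\frac{\lambda-1}2\,\|f_1-f_2\|=\frac{\lambda-1}2\,\|f_0\| .$$

Let $\vartheta$ be smooth, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. Put
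$$f_\eta(\rho)=\vartheta(\rho/\eta)\,\big(1-\vartheta(\eta\rho)\big)\,f_0(\rho).$$
The functions $f_\eta-f_0$ and $\mathcal E(f_\eta-f_0)$ are bounded uniformly in $\eta$ for $\rho\le2\eta$. They vanish for $2\eta\le\rho\le1/\eta$ and are exponentially small beyond. Their norms are therefore $O(\eta)$.

The support of $f_\eta$ lies in $[\eta,2/\eta]$, and its derivatives up to order four are $O(\eta^{-2})$. We take $f=f_\eta/\|f_\eta\|$ and $w=\eta^{3/2}w_1(\eta\,\cdot)$, where $w_1\in C_c^\infty(\mathbb R^3)$ is fixed and normalized. ∎

## References

[1] S. Albeverio, S. N. Lakaev, T. H. Rasulov, On the spectrum of an Hamiltonian in Fock space. Discrete spectrum asymptotics, *J. Stat. Phys.* 127 (2007) 191.

[2] H. Araki, *Mathematical Theory of Quantum Fields*, Oxford University Press, 1999.

[3] G. Basti, D. Ferretti, A. Teta, A zero-range model for the Efimov effect in the Born–Oppenheimer approximation, arXiv:2601.20762.

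[4] E. Braaten, H.-W. Hammer, An infrared renormalization group limit cycle in QCD, *Phys. Rev. Lett.* 91 (2003) 102002.

[5] J. Bros, M. Lassalle, Analyticity properties and many-particle structure in general quantum field theory III, *Commun. Math. Phys.* 54 (1977) 33.

[6] J. Carbonell, V. A. Karmanov, Three-boson relativistic bound states with zero-range interaction, *Phys. Rev. C* 67 (2003) 037001.

[7] S. M. Dawid, M. H. E. Islam, R. A. Briceño, A. W. Jackura, Evolution of Efimov states, arXiv:2309.01732.

[8] W. Dybalski, Haag–Ruelle scattering theory in presence of massless particles, *Lett. Math. Phys.* 72 (2005) 27.

[9] V. Efimov, Energy levels arising from resonant two-body forces in a three-body system, *Phys. Lett. B* 33 (1970) 563.

[10] D. Fermi, D. Ferretti, A. Teta, Rigorous derivation of the Efimov effect in a simple model, *Lett. Math. Phys.* 113 (2023).

[11] K. Fredenhagen, A remark on the cluster theorem, *Commun. Math. Phys.* 97 (1985) 461.

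[12] T. Frederico, Null-plane model of three bosons with zero-range interaction, *Phys. Lett. B* 282 (1992) 409.

[13] R. Haag, Quantum field theories with composite particles and asymptotic conditions, *Phys. Rev.* 112 (1958) 669.

[14] M. T. Hansen, S. R. Sharpe, Expressing the three-particle finite-volume spectrum in terms of the three-to-three scattering amplitude, *Phys. Rev. D* 92 (2015) 114509.

[15] S. N. Lakaev, On Efimov's effect in a system of three identical quantum particles, *Funct. Anal. Appl.* 27 (1993) 166.

[16] M. Lüscher, Volume dependence of the energy spectrum in massive quantum field theories II, *Commun. Math. Phys.* 105 (1986) 153.

[17] R. A. Minlos, L. D. Faddeev, On the point interaction for a three-particle system in quantum mechanics, *Sov. Phys. Dokl.* 6 (1962) 1072.

[18] P. Naidon, S. Endo, Efimov physics: a review, *Rep. Prog. Phys.* 80 (2017) 056001.

[19] Yu. N. Ovchinnikov, I. M. Sigal, Number of bound states of three-body systems and Efimov's effect, *Ann. Phys.* 123 (1979) 274.

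[20] M. F. Paulos, J. Penedones, J. Toledo, B. C. van Rees, P. Vieira, The S-matrix bootstrap III: higher dimensional amplitudes, *JHEP* 12 (2019) 040.

[21] J. Rau, M. R. Schulz, On the Efimov effect for four particles in dimension two, arXiv:2602.05942.

[22] D. Ruelle, On the asymptotic condition in quantum field theory, *Helv. Phys. Acta* 35 (1962) 147.

[23] R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, *Proc. Amer. Math. Soc.* 15 (1964) 625.

[24] A. V. Sobolev, The Efimov effect. Discrete spectrum asymptotics, *Commun. Math. Phys.* 156 (1993) 101.

[25] H. Tamura, The Efimov effect of three-body Schrödinger operators, *J. Funct. Anal.* 95 (1991) 433.

[26] X. P. Wang, On the existence of the $N$-body Efimov effect, *J. Funct. Anal.* 209 (2004) 137.

[27] H. Whitney, Differentiable even functions, *Duke Math. J.* 10 (1943) 159.

[28] D. R. Yafaev, On the theory of the discrete spectrum of the three-particle Schrödinger operator, *Math. USSR Sb.* 23 (1974) 535.
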